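# Topologically stable surface homeomorphisms are expansive on their nonwandering sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:M\to M$ be a homeomorphism of a closed surface. We show that if $f$ is topologically stable, then its restriction to the nonwandering set is expansive. This proves, in dimension 2, a conjecture recorded by Aoki and Hiraide. No smoothness or orientability is assumed. It follows that the only topologically stable surface homeomorphisms which are transitive, or which preserve area, are the conjugates of hyperbolic automorphisms of the torus.

## 0. Introduction

A recurring theme in dynamics is that a system which survives perturbation should be hyperbolic. For perturbations which are only uniformly small, the appropriate notion of survival is due to Walters [W1]. A homeomorphism $f$ of a closed manifold is *topologically stable* if for every $\varepsilon>0$ there is a uniform neighborhood of $f$ in which every homeomorphism $g$ admits a continuous map $h$ with
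$$h\circ g=f\circ h,\qquad d(h,\mathrm{id})<\varepsilon .$$
Anosov diffeomorphisms have this property [W1], and so do Axiom A diffeomorphisms with strong transversality [N].

The topological counterpart of hyperbolicity consists of two properties, shadowing and expansiveness. Here $f$ is *expansive* on an invariant set if there is $c>0$ such that any two distinct points of the set are more than $c$ apart at some time. Walters [W2] showed that stability implies shadowing. It has been conjectured that stability also implies expansiveness on the nonwandering set $\Omega(f)$; see Aoki and Hiraide [AH, Remark 2.4.12] and Kawaguchi [K].

In dimension 1 this follows from a theorem of Yano [Y]: stable circle homeomorphisms are conjugate to Morse–Smale diffeomorphisms. In higher dimensions, Hurley [Hu] showed that there are only finitely many chain classes, and Moriyasu [Mo] obtained hyperbolicity for diffeomorphisms in the $C^1$ interior of the set of stable ones. Flows on surfaces were studied by Fleming and Hurley [FH]. On totally disconnected spaces the analogous statement is false [K].

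In this work we prove the conjecture in dimension 2: *every topologically stable homeomorphism of a closed surface is expansive on its nonwandering set* (Theorem 5.5). If $\Omega(f)$ has interior, it follows that the surface is the torus and $f$ is conjugate to a hyperbolic automorphism (Corollary 5.7). We do not treat higher dimensions, nor do we classify the dynamics off $\Omega(f)$.

The idea is that a stable map is a factor of all its neighbors, so it cannot have orbits to spare. We first use stability to cut the surface into small regions by sets which contract under $f$ or under $f^{-1}$. A small isotopy then removes bigons and leaves a Markov map, whose periodic itineraries are, with few exceptions, itineraries of $f$. If $f$ were not expansive, it would have too few itineraries for this to be possible.

Several of the tools have precedents. Removing dynamics by an isotopy across disks with one contracting and one expanding side is de Carvalho's *pruning* [dC]. The model of Section 4 is a relative of the graph maps of Bestvina and Handel [BH]. It is closest to Collins's entropy-minimizing models for trellises of diffeomorphisms [Co]; our *frames* replace trellises when there are no invariant manifolds. The perturbation in Section 2 follows the fitting construction of Shub and Sullivan [SS]. Small horseshoes are obtained from shadowing as in [ACCV]. The counting in Section 5 is a form of the "no diamonds" argument of symbolic dynamics [LM], and the last step uses ideas of Fried [F] and Boyle [B].

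Section 1 collects background. In Section 2 we construct frames. In Section 3 we thicken them by an isotopy, and in Section 4 we build the Markov model. Section 5 proves the main theorem and its corollaries, and Section 6 gives two examples.

## 1. Preliminaries

Throughout, $M$ is a closed connected surface with a Riemannian distance $d$, and $f$ is a homeomorphism of $M$. We write *stable* for topologically stable. We always take $\varepsilon$ so small that $h$ is homotopic to the identity, and hence onto.

An *$\eta$-chain* is a sequence with $d(f(x_i),x_{i+1})<\eta$. We say $f$ has *shadowing* if for each $\varepsilon>0$ there is $\eta>0$ such that every bi-infinite $\eta$-chain stays within $\varepsilon$ of an orbit.

We write $x\rightsquigarrow y$ if for every $\eta$ there is an $\eta$-chain of positive length from $x$ to $y$. This relation is closed and transitive. It divides the chain recurrent set $\{x;\ x\rightsquigarrow x\}$ into compact invariant *classes*. Every limit set lies in a class, and chains between points of a class can be taken inside it. A class is *terminal* if it leads to no other class under $\rightsquigarrow$, and *initial* if no other class leads to it.

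We use the following results without proof.

**Theorem 1.1** ([W2]; see also [K, Theorem 1.1]). *A stable homeomorphism of $M$ has shadowing, and its periodic points are dense in its chain recurrent set. In particular, that set is $\Omega(f)$.*

**Theorem 1.2** ([NS, Lemma 13]). *For every $\varepsilon>0$ there is $\eta>0$ such that any injection of a finite subset of $M$ into $M$ which moves points less than $\eta$ extends to a homeomorphism which moves points less than $\varepsilon$.*

**Theorem 1.3** ([Mu], [S]). *Every homeomorphism of $M$ is a uniform limit of Axiom A diffeomorphisms.*

**Theorem 1.4** (Carathéodory; see [P, Chapter 2]). *Adding to a locally connected plane continuum its bounded complementary domains gives a locally connected, nonseparating continuum $A$. Such an $A$ has arbitrarily small closed disk neighborhoods $N$ with a* collar*: a continuous map $\kappa:S^1\times[0,1]\to N$ which takes $S^1\times\{0\}$ onto $\partial A$ and $S^1\times(0,1]$ homeomorphically onto $N\setminus A$.*

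**Theorem 1.5** ([LM, Chapter 4]). *Let $v$ be a word of an infinite irreducible subshift of finite type with entropy $\log\lambda$.*

(i) *There is $c>0$ such that, for infinitely many $n$, at least $c\lambda^n$ points of period $n$ begin with $v$.*

(ii) *There are $C$ and $1\le\lambda_0<\lambda$ such that at most $C\lambda_0^n$ words of length $n$ avoid $v$.*

We also use the Schoenflies theorem, the Alexander trick and the homotopy invariance of the fixed point index. One consequence of the Schoenflies theorem will be needed twice.

**Remark 1.6.** Suppose a homeomorphism carries each of several disjoint closed disks into the interior of the next, cyclically. After following it by a homeomorphism supported in the interior of one of them, we may assume that the disks converge uniformly to a single periodic orbit.

The finiteness statement in the next proposition is Hurley's [Hu].

**Proposition 1.7.** *Let $f$ be stable.*

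(i) *There are finitely many classes, and each has a dense orbit. An orbit which stays close enough to a class lies in it. Hence each class has shadowing.*

(ii) *Let $hg=fh$ with $h$ onto. Suppose that every minimal set of $g$ lies in one of finitely many compact invariant sets $Y_i$, each with a dense forward orbit. Then every class is $h(Y_i)$ for some $i$.*

(iii) *A class which is both initial and terminal is all of $M$.*

*Proof:* In the situation of (ii), the preimage of a periodic orbit contains a minimal set, which maps onto that orbit. Each $h(Y_i)$ lies in one class, so $\Omega(f)=\bigcup h(Y_i)$ by Theorem 1.1. Theorem 1.3 provides such a $g$, and so there are finitely many classes.

An orbit staying near a class has both its limit sets in that class, and therefore belongs to it. Shadowing chains inside the class now gives a dense orbit. This orbit lies in some $h(Y_i)$, which proves (i) and (ii).

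For (iii), let $\Lambda$ be initial and terminal. The points leading to $\Lambda$ are exactly those of $\Lambda$. The points leading to other terminal classes form a closed set disjoint from $\Lambda$. These two sets cover $M$, which is connected. $\Box$

## 2. Frames

**Definition 2.1.** A *contracting system* for $f$ is a compact set $A$ such that:

(i) $A$ has finitely many components, each a locally connected continuum lying in an open disk which it does not separate;

(ii) $f(A)\subset A$, and the *core* $\bigcap_{n\ge0}f^n(A)$ has exactly one point in each component.

Thus $f^n(A)$ converges to the core, and the core is the set of periodic points in $A$.

**Definition 2.2.** A *$\delta$-frame* consists of contracting systems $A^s$ for $f$ and $A^u$ for $f^{-1}$, with disjoint nonempty cores $P^s$ and $P^u$, such that $f(A^s)\cup A^u$ is connected and the components of its complement have diameter less than $\delta$.

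**Notation:** We put $B=A^s\cup A^u$ and $P=P^s\cup P^u$. The components of $M\setminus B$ are the *regions*. They have diameter less than $\delta$, and there may be infinitely many of them. The *itinerary* of an orbit, or orbit segment, which misses $B$ is the sequence of regions it visits.

**Lemma 2.3.** *For any frame the following hold.*

(i) *If a set $K$ and its image $f^n(K)$ miss $B$, then so does $f^j(K)$ for $0\le j\le n$.*

(ii) *An orbit which meets $B$ converges to $P$ in at least one direction of time.*

(iii) *For each $\rho>0$ there is $m$ such that an orbit segment contained in $B$ is at distance at least $\rho$ from $P$ at no more than $2m$ times.*

*Proof:* Statements (i) and (ii) follow from the definitions, since $A^s$ is forward invariant and $A^u$ is backward invariant. For (iii), choose $m$ so that $f^m(A^s)$ and $f^{-m}(A^u)$ lie in the open $\rho$-neighborhood of $P$. The segment lies in $A^u$ until it first enters $A^s$, and in $A^s$ from then on. Only the $m$ times before the entry and the $m$ times starting with it can be exceptional. $\Box$

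**Proposition 2.4.** *Let $f$ be stable. Let $O^+$ and $O^-$ be disjoint finite invariant sets, with $O^+$ meeting every terminal class and $O^-$ meeting every initial class. For every $\delta>0$ there is a $\delta$-frame with $P^s$ in the $\delta$-neighborhood of $O^+$ and $P^u$ in the $\delta$-neighborhood of $O^-$.*

*Proof:* We may assume $2\delta<d(O^+,O^-)$. We first construct a perturbation $g$ of $f$.

Take $\eta$ small, and then a much finer triangulation having $O^+$ among its vertices and $O^-$ among the centers of its triangles. Consider the associated handle decomposition. It consists of a disk $D_v$ about each vertex $v$, a disk $D_c$ about each center $c$, and a rectangle for each edge, all with disjoint interiors. The union $G$ of the disks $D_v$ and $D_c$ is connected.

Let $\chi_t$ be the usual flow which preserves each simplex and runs from the centers toward the vertices. For $t>0$ we have $\chi_t(D_v)\subset\operatorname{int}D_v$ and $\chi_{-t}(D_c)\subset\operatorname{int}D_c$. These sets shrink to $v$ and $c$ as $t\to\infty$.

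Every point leads to $O^+$, so every vertex is joined to $O^+$ by an $\eta$-chain of vertices. Put $a=f$ on $O^+$. For any other vertex $v$, let $a(v)$ be the next vertex on a shortest such chain. Then every $a$-orbit ends in $O^+$. In the same way, using $f^{-1}$, define a map $b$ on the centers whose orbits end in $O^-$.

Choose distinct points $v'\in\operatorname{int}D_{a(v)}$ and $c'\in\operatorname{int}D_{b(c)}$. By Theorem 1.2 there is a homeomorphism $f_1$ close to $f$ with $f_1(v)=v'$ and $f_1(c')=c$ for all $v$ and $c$. For large $t$, the map $g=\chi_tf_1\chi_t$ satisfies
$$g(D_v)\subset\operatorname{int}D_{a(v)},\qquad g^{-1}(D_c)\subset\operatorname{int}D_{b(c)} .$$
By Remark 1.6 we may assume that the $D_v$ with $v\in O^+$ converge to periodic orbits under $g$, and that the $D_c$ with $c\in O^-$ do so under $g^{-1}$. The two modifications do not interfere, because the handles have disjoint interiors. If $\eta$ was small enough, there is $h$ with $hg=fh$ and $d(h,\mathrm{id})<\delta/4$.

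Let $\Delta=\bigcup_{v\in O^+}D_v$, and let $P^s$ be the $h$-image of the periodic points in $\Delta$. Choose $n_0$ so that $g^{-n_0}(\Delta)$ contains every $D_v$, and put $A=h(g^{-n_0-1}(\Delta))$. Then $A\supset f(A)\supset\bigcup_v h(D_v)$.

For $p\in P^s$, let $A_p$ be the set of points of $A$ forward asymptotic to $p$. It is a finite union of continuous images of disks, all containing $p$, so it is a locally connected continuum. Moreover $\operatorname{diam}f^n(A_p)\to0$. For large $n$, fill in the holes of $f^n(A_p)$ inside a small disk, and pull the result back by $f^{-n}$. The outcome does not depend on $n$, and it still converges uniformly to the orbit of $p$. These filled sets form a contracting system $A^s$ with core $P^s$. Construct $A^u$ and $P^u$ symmetrically. The cores lie where required, and so are disjoint.

The set $f(A^s)\cup A^u$ contains the connected set $h(G)$. Each component of $f(A^s)$ and of $A^u$ meets $h(G)$, so the union is connected.

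Finally, for each rectangle $H$ of the handle decomposition, the mod 2 degree of $h|_H$ is locally constant on $M\setminus h(G)$. These degrees add up to 1. Hence each component of $M\setminus h(G)$ lies in some $h(H)$, and has diameter less than $\delta$. $\Box$

## 3. Isotopies

In this section and the next, $f$ is any homeomorphism with a $\delta$-frame, and $\delta$ is small. The sets $A^s$ and $A^u$ may intersect wildly. We will replace them by disks, after an isotopy which makes $P^s$ attracting and $P^u$ repelling.

**Proposition 3.1.** *There are isotopies of the identity $\theta_t$ and $\theta'_t$, fixing $B$ pointwise, such that $F=\theta'_1f\theta_1$ has the following property. A neighborhood of $P^s$ converges uniformly to $P^s$ under $F$, and a neighborhood of $P^u$ converges uniformly to $P^u$ under $F^{-1}$.*

*Proof:* Take disjoint collars $\kappa$ of the components of $A^s$. Let $r$ be the second collar coordinate, extended by $0$ on $A^s$. Since $f(A^s)\subset A^s$, there is an increasing homeomorphism $\varphi$ of $[0,1]$ such that, for all small $s$,
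$$r(y)\le\varphi(s)\ \Longrightarrow\ r(f(y))\le s/2 .$$
We can take $\varphi$ to be the identity outside an arbitrarily short initial interval.

Let $\beta(a)\in[0,1]$ be a continuous function of the circle coordinate. Take it equal to 1 when $\kappa(a,0)$ is near $P^s$, and equal to 0 when $\kappa(a,0)$ is outside a small neighborhood of $P^s$. Define
$$\theta_t(\kappa(a,s))=\kappa\big(a,\,(1-t\beta(a))s+t\beta(a)\varphi(s)\big),$$
and extend by the identity. This isotopy fixes $A^s$. It is supported close to $P^s$, hence away from $A^u$. Construct $(\theta'_t)^{-1}$ in the same way from $f^{-1}$ and $A^u$.

Now $F=f$ on $A^s$, and $r(F(x))\le r(x)/2$ on some open neighborhood $O$ of $P^s$. Choose $m$ with $f^m(A^s)\subset O$. Then choose $r_1>0$ so that $r(x)\le r_1$ implies $F^m(x)\in O$. The set
$$\{x;\ r(x)\le r_1\ \text{ and }\ x,F(x),\dots,F^{m-1}(x)\in O\}$$
is a forward invariant neighborhood of $P^s$ on which $r\circ F^n\to0$ uniformly. Its iterates accumulate on a compact invariant subset of $A^s$, which must be $P^s$. The argument for $P^u$ is the same. $\Box$

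**Remark 3.2.** The maps $\theta_t$ and $\theta'_t$ preserve each region, so they move points less than $\delta$. Each $f_t=\theta'_tf\theta_t$ equals $f$ on $A^s$, and its inverse equals $f^{-1}$ on $A^u$. Hence the only periodic points of $f_t$ in $B$ are those of $P$.

Let $\Gamma$ be the complement of the union of the $F$-basin of $P^s$ and the $F^{-1}$-basin of $P^u$. It is compact, it misses $B$, and it contains all periodic points of $F$ outside $P$.

**Proposition 3.3.** *There are neighborhoods $D^s$ of $A^s$ and $D^u$ of $A^u$, lying in the respective basins, such that:*

(i) *$D^s$ is a disjoint union of closed disks, one about each component of $A^s$, and likewise for $D^u$;*

(ii) *$F(D^s)\subset\operatorname{int}D^s$ and $F^{-1}(D^u)\subset\operatorname{int}D^u$;*

(iii) *$\partial D^u$ meets $\partial D^s\cup F(\partial D^s)$ in finitely many points, all of them crossings;*

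(iv) *two points of $\Gamma$ in the same region lie in the same component of $M\setminus(D^s\cup D^u)$.*

*Proof:* Finitely many regions meet $\Gamma$. In each of them choose a compact connected set containing its part of $\Gamma$. Then (iv) holds as soon as the disks are thin enough to miss these sets.

By Proposition 3.1, $P^s$ has an arbitrarily small compact neighborhood $T_0$ with $F(T_0)\subset\operatorname{int}T_0$. Choose $m$ with $F^m(A^s)\subset\operatorname{int}T_0$. For $j=1,\dots,m$ choose a thin compact neighborhood $T_j$ of $F^{m-j}(A^s)$ with $F(T_j)\subset\operatorname{int}T_{j-1}$. Then $T=\bigcup T_j$ is a thin neighborhood of $A^s$, and $F(T)\subset\operatorname{int}T$.

Take a compact subsurface of $T$ containing $F(T)\cup A^s$ in its interior. Keep the components which meet $A^s$, and fill in their holes inside the disks of Theorem 1.4. This gives $D^s$. Construct $D^u$ in the same way, and move its boundary slightly to obtain (iii). $\Box$

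**Definition 3.4.** The closures of the components of $M\setminus(D^s\cup D^u)$ are the *polygons*. The closures of the components of $M\setminus(F(D^s)\cup D^u)$ are the *cells*.

There are finitely many polygons and cells. Each is a subsurface of diameter at most $\delta$ with connected complement, and is therefore a disk.

The boundary of a polygon is not a whole circle of $\partial D^s$. Otherwise $M$ would be the union of the polygon and one disk of $D^s$, leaving no room for $P^u$. The same holds for $\partial D^u$. So the boundary consists alternately of *$s$-sides*, on $\partial D^s$, and *$u$-sides*, on $\partial D^u$.

Each polygon $Q$ lies in a cell, and meets the boundary of that cell exactly in its $u$-sides. By (ii), $F(Q)$ misses $D^u$. So $F(Q)$ also lies in a cell, and meets the boundary of that cell exactly in the images of the $s$-sides of $Q$.

## 4. The Markov Model

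**Proposition 4.1.** *Let $\mathcal N$ be a uniform neighborhood of $f$. If $\delta$ is small enough, then every $\delta$-frame admits a homeomorphism $g\in\mathcal N$ and finitely many disjoint closed rectangles $\Pi_\ell$, $\ell\in L$, each inside a region, with the following properties.*

(i) *Coding by the rectangles conjugates $g$ on $X=\bigcap_{n\in\mathbb Z}g^{-n}(\bigcup\Pi_\ell)$ to a one-step subshift of finite type. For each word $\ell_0\dots\ell_n$ of this subshift, the set $\bigcap_j g^{-j}(\Pi_{\ell_j})$ is connected.*

(ii) *The minimal sets of $g$ outside $X$ are finitely many periodic orbits.*

(iii) *Apart from finitely many exceptions, the periodic points of $X$ satisfy the following. At most $|L|$ of them have the same itinerary. If an itinerary includes a region whose closure misses $P$, then it is also the itinerary of a periodic point of $f$.*

*Proof:* We modify the map $F$ of Section 3.

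*An invariant system of arcs.* A *cut* of a polygon is a partition of its $s$-sides into two nonempty cyclic intervals. It is represented by an arc joining two $u$-sides. A family of cuts is *compatible* if it can be represented by disjoint arcs. Let $L_0$ be the family of all cuts which split off a single $s$-side. Adding $L_0$ to a compatible family leaves it compatible.

Let $\ell$ be a cut, represented by an arc in a cell $Z$. The arc is a cross-cut of $Z$ which misses $F(D^s)$. Let $Q$ be a polygon with $F(Q)\subset Z$. If the images of the $s$-sides of $Q$ do not all lie on one side of the arc, then the arc determines a cut of $Q$, which we denote by $F_Q^*\ell$. It does not depend on the representative. Disjoint cross-cuts of a disk give compatible cuts.

It follows by induction that the families
$$L_{n+1}=L_0\cup\{F_Q^*\ell;\ \ell\in L_n,\ Q\text{ a polygon for which this is defined}\}$$
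are compatible and increasing. There are finitely many cuts, so they stabilize at a family $L$. We represent $L$ by disjoint arcs.

*Removing bigons.* In each cell we have two families of disjoint cross-cuts: the arcs of $L$, and the $F$-images of $u$-sides. All their endpoints are distinct. By the Schoenflies theorem, we can move the second family by a homeomorphism of the cell fixing its boundary, so that two arcs cross once if their endpoints are linked and are disjoint otherwise.

Let $\tau$ be the resulting homeomorphism of $M$, and put $G=\tau F$. Then $G(Q)\cap\ell$ is a single arc, whose preimage represents $F_Q^*\ell$, if this cut is defined. It is empty otherwise.

Thicken the arcs of $L$ to thin disjoint rectangles $\Pi_\ell$, which miss the $s$-sides and have top and bottom on $u$-sides. Choose product coordinates in which each nonempty $G(Q)\cap\Pi_\ell$ is a horizontal strip. Its preimage $V(Q,\ell)$ is a band across $Q$ representing $F^*_Q\ell\in L$, and these bands are disjoint.

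The closures of the components of $Q\setminus\bigcup\Pi_\ell$ will be called *pieces*. Since $L_0\subset L$, a piece contains at most one $s$-side. We call it *outer* if it contains one, and *inner* otherwise.

*Making the map Markov.* For each band $V(Q,\ell)$, choose a vertical strip in $\Pi_{F_Q^*\ell}$, away from the vertical sides. Choose these strips disjoint and in the same order as the bands. By the Schoenflies theorem there is an embedding $\sigma:Q\to Q$, fixing the $s$-sides, with two properties:

- it takes each chosen strip onto its band, in such a way that $G\sigma$ is affine from the strip onto $G(Q)\cap\Pi_\ell$;
- it takes each outer piece so close to its $s$-side that $G\sigma$ maps the piece into $\operatorname{int}D^s$.

If $Q$ has at least two $s$-sides, we take $\sigma(Q)=Q$. Otherwise $Q$ is a single outer piece. Extend $\sigma$ to a homeomorphism of $M$ supported in disjoint disks, each consisting of a polygon and thin collars of its $u$-sides. We do this so that $\sigma$ is the identity on $D^s\cup F^{-1}(D^u)$.

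Put $g=G\sigma$ and $U=D^u\cup\bigcup\Pi_\ell$. Then $g=F$ on $D^s$, and $g^{-1}=F^{-1}$ on $D^u$. The preimage of a rectangle lies in the union of $\operatorname{int}D^u$ and the chosen strips. Hence $g^{-1}(U)\subset\operatorname{int}U$.

The inner pieces are components of $M\setminus\operatorname{int}U$, a set which $g$ maps into its interior. By Remark 1.6, modify $g$ so that each cycle of inner pieces converges to one periodic orbit.

All the homeomorphisms composed with $f$ so far move points less than $2\delta$. So $g\in\mathcal N$ when $\delta$ is small.

Each nonempty $\Pi_\ell\cap g^{-1}(\Pi_{\ell'})$ is one proper vertical strip, mapped affinely onto a proper horizontal strip. This gives (i).

An orbit which leaves $U$ converges to $P^s$ or to one of the periodic orbits in the inner pieces. An orbit which meets $D^u$ converges backward to $P^u$. All other orbits lie in $X$. This gives (ii).

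*Periodic points.* If $\ell\ell'$ is an allowed transition and $\ell$ lies in $Q$, then $\ell=F_Q^*\ell'$. So a symbol and the preceding polygons determine all preceding symbols. Consequently at most $|L|$ points of $X$ follow a given sequence of polygons $(Q_j)_{j\in\mathbb Z}$. If the sequence is periodic, they are all periodic.

We discard the finitely many points of $X$ which follow the same sequence of polygons as a periodic point in an inner piece. Let $(Q_j)$ be the sequence of any other periodic point of $X$, and let $R_j$ be the region containing $Q_j$.

Choose $N$ to be twice a common period of the points of $X$ which follow $(Q_j)$. These points are exactly the fixed points of $g^N$ in $\bigcap_{0\le j<N}g^{-j}(\operatorname{int}Q_j)$. Each is a saddle of $g^N$ with positive eigenvalues, so their total index is negative.

The Alexander trick, applied in the disks supporting our modifications, gives an isotopy $g_t$ from $F$ to $g$. Throughout it, $g_t=F$ on $D^s$ and $g_t^{-1}=F^{-1}$ on $D^u$. So no $g_t$ has a periodic point on the boundary of a polygon. By homotopy invariance, the fixed points of $F^N$ following $(Q_j)$ have negative total index.

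In particular, every $Q_j$ meets $\Gamma$. By Proposition 3.3(iv), $Q_j$ is the only polygon in $R_j$ which does so. Thus the itinerary determines the polygons, which proves the first assertion of (iii). For the same reason, the fixed points of $F^N$ following $(Q_j)$ are exactly those with itinerary $(R_j)$.

Finally, consider the fixed points of $f_t^N$ with itinerary $(R_j)$, for $0\le t\le1$. A limit of such points is periodic, and its orbit follows the closures of the $R_j$. If this orbit met the boundary of a region, it would lie in $P$, by Remark 3.2. That is impossible when some $\overline{R_j}$ misses $P$. So these fixed points form a compact subset of $M\times[0,1]$, and their index does not depend on $t$. It is negative at $t=0$, and so $f$ has a periodic point with itinerary $(R_j)$. $\Box$

## 5. The Proof of the Main Theorem

In what follows $f$ is stable and $\Lambda$ is an infinite class. We denote the shift map by $S$.

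Take a fine frame, the map $g$ of Proposition 4.1, and a semiconjugacy $h$. By Proposition 1.7(ii), some irreducible component $\Sigma$ of $X$ satisfies $h(\Sigma)=\Lambda$. Write $\pi=h|_\Sigma$. For $z\in\Sigma$ and a finite interval $I\subset\mathbb Z$, put
$$K(z,I)=h\Big(\bigcap_{j\in I}g^{-j}(\Pi_{z_j})\Big).$$
This is a continuum containing $\pi(z)$. It depends only on $z|_I$ and decreases as $I$ grows. Moreover $f(K(z,I))=K(Sz,I-1)$, and $\operatorname{diam}K(z,[-N,N])\to0$ uniformly in $z$.

We call these data a *cover* of $\Lambda$. Recoding by blocks $z|_{[-N,N]}$ preserves the properties just listed. So we can make the sets $K(z,\{0\})$ as small as we wish.

**Remark 5.1.** Let $B$ come from any frame, not necessarily the one used to build the cover. Suppose $s\le t$, and that $f^s(K(z,I))$ and $f^t(K(z,I))$ miss $B$. By Lemma 2.3(i) and connectedness, all points of $K(z,I)$ have the same itinerary on $[s,t]$.

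We say $x$ and $y$ are *homoclinic* if $d(f^nx,f^ny)\to0$ as $|n|\to\infty$.

**Remark 5.2.** Let $x\ne y$ be homoclinic points of $\Lambda$. Given $\eta$, for large $n$ their orbit segments on $[-n,n]$ can be closed up by one and the same chain in $\Lambda$. This gives two $\eta$-cycles of the same length $T$, which can be concatenated freely. Shadowing the concatenations of $k$ cycles gives $2^k$ points of $\Lambda$. If $\eta$ is small, any two of their orbits are at least $d(x,y)/2$ apart at some time in $[0,kT]$.

**Proposition 5.3.** *Fix $q\in\Lambda$ and $\rho>0$. If $\delta$ is small enough, every $\delta$-frame with $d(q,P)>2\rho$ has the following property. Let $x,y\in\Lambda$ be homoclinic, and suppose that in each direction of time they converge to a periodic orbit outside $P$. If they have the same itinerary, then $x=y$.*

*Proof:* We use the cover built from this frame, with $d(h,\mathrm{id})<\varepsilon$. For small $\delta$ we may assume that $\varepsilon+\delta<\rho$, and that orbits staying within $\varepsilon+\delta$ of $\Lambda$ lie in $\Lambda$. Let $\log\lambda$ be the entropy of $\Sigma$. We suppose $x\neq y$ and count itineraries in two ways.

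*There are many itineraries.* Since $q\in h(\Sigma)$, some rectangle used by $\Sigma$ lies in a region at distance more than $\rho$ from $P$. Let $m$ be as in Lemma 2.3(iii). Choose a word $\mu$ of $\Sigma$ which uses this rectangle more than $2m$ times.

There is $r>0$ such that every $f$-orbit segment with the itinerary of $\mu$ contains a point farther than $r$ from $B$. Otherwise a limit of such segments would contradict Lemma 2.3(iii).

Apply Proposition 4.1(iii) to the points of period $n$ in $\Sigma$ which begin with $\mu$. By Theorem 1.5(i), for infinitely many $n$ we obtain at least $c\lambda^n$ distinct itineraries of period $n$, each followed by an orbit of $f$, where $c>0$ is fixed. These orbits stay within $\delta$ of $\Sigma$, so they lie in $\Lambda$.

Each of them is farther than $r$ from $B$ at some time $a\in[0,|\mu|)$ and at some time $b\in[n,n+|\mu|)$. Its whole itinerary is determined by $a$, $b$ and its itinerary on $[a,b]$.

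*Two words have the same itinerary.* There is an orbit in $\Lambda$ running from the periodic orbit $\omega(x)$ to the periodic orbit $\alpha(x)$. To obtain one, join a past and a future over these orbits in the irreducible shift $\Sigma$.

Let $Y$ be the closure of the union of this orbit and the orbits of $x$ and $y$. By Lemma 2.3(ii), $Y$ misses $B$. Decrease $r$ so that $d(Y,B)>2r$. In Remark 5.2 we can take both cycles inside $Y$ and shadow to within $r$. The $2^k$ orbits obtained stay farther than $r$ from $B$ on $[0,kT]$. They all have the same itinerary there, because $x$ and $y$ do.

Recode $\Sigma$ so that each $K(z,\{0\})$ has diameter less than $\min(r,d(x,y)/2)$. Call a symbol *free* if its set $K$ misses $B$. By Remark 5.1, a word whose first and last symbols are free has a well defined itinerary. If we split such a word at a free symbol, its itinerary splits accordingly.

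Lifting the $2^k$ orbit segments to $\Sigma$ gives $2^k$ distinct words of free symbols. For large $k$, two of them have the same first symbol and the same last symbol. Call them $u$ and $v$, with $u$ before $v$ in lexicographic order. They have the same length and the same itinerary.

*There are few itineraries.* In a word with free ends, replacing an occurrence of $v$ by $u$ keeps the ends and the itinerary, and lowers the word lexicographically. So the itinerary of such a word is also that of a word which avoids $v$.

The orbit segments on $[a,b]$ found above lift to words with free ends. By Theorem 1.5(ii),
$$c\lambda^n\le|\mu|^2\,C\lambda_0^{\,n+|\mu|}$$
for infinitely many $n$. Since $\lambda_0<\lambda$, this is a contradiction. $\Box$

Two orbits which stay close may still have different itineraries, if they linger near $P$. To get around this we use three frames at once.

**Proposition 5.4.** *There is $c>0$ such that, if $x,y\in\Lambda$ are homoclinic and $d(f^nx,f^ny)\le c$ for all $n$, then $x=y$.*

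*Proof:* The class $\Lambda$ contains infinitely many periodic orbits. Let $E_0$ be one of them, and let $q\in E_0$.

For $k=1,2,3$, form $O_k^+$ by choosing one periodic orbit in each terminal class, and $O_k^-$ by choosing one in each initial class. Make all the orbits chosen in $\Lambda$ distinct from each other and from $E_0$. By Proposition 1.7(iii), $O_k^+$ and $O_k^-$ are disjoint.

Proposition 2.4 gives three frames, with sets $B_k$ and $P_k$, to which Proposition 5.3 applies. If they are fine enough, the sets $E_k=P_k\cap\Lambda$ are disjoint from each other and from $E_0$. (They may be empty.) Thus $E_j$ misses $B_k$ whenever $j\ne k$.

Fix a cover, and recode it so that any set $K(z,\{0\})$ which meets $E_j$ misses $B_k$ for all $k\neq j$. Let
$$\mathcal R=\{(z,z')\in\Sigma\times\Sigma;\ \pi(z)=\pi(z')\}.$$
Call a pair of symbols *marked of type $j$*, for $0\le j\le 3$, if it occurs in a member of $\mathcal R$ whose image lies in $E_j$.

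By compactness, $\bigcup E_j$ has an open neighborhood $O$ such that every member of $\mathcal R$ with image in $O$ has a marked pair at time 0. By Lemma 2.3(ii), no full orbit lies in $(\Lambda\cap B_k)\setminus O$. So there are $m$ and $r>0$ such that every orbit segment of $m+1$ points in $\Lambda\setminus O$ contains, for each $k$, a point farther than $r$ from $B_k$. Choose $N$ with $\operatorname{diam}K(z,[-N,N])<r$ for all $z$.

Call $w\in\Sigma\times\Sigma$ *fine* if each of its windows of length $2(m+2N)+1$ occurs in a member of $\mathcal R$.

**Claim.** *Let $w$ be fine. Suppose that in the far past both its components coincide with one sequence in $\pi^{-1}(E_0)$, and likewise in the far future. Then $w\in\mathcal R$.*

Call $t$ marked if $w$ has a marked pair at time $t$. All $t$ with $|t|$ large are marked of type 0. For each marked $t$, choose $e^t\in\mathcal R$ with image in some $E_j$ which agrees with $w$ at time $t$. Let $w^t$ equal $w$ up to time $t$ and $e^t$ from then on.

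For very negative $t$ we can choose $e^t$ so that $w^t$ is diagonal, and then $w^t\in\mathcal R$. For very positive $t$ we can choose it so that $w^t=w$. So it suffices to take consecutive marked times $t<t'$ with $w^t\in\mathcal R$, and to show that $w^{t'}\in\mathcal R$.

Let the images of $e^t$ and $e^{t'}$ lie in $E_i$ and $E_j$. Choose $k\in\{1,2,3\}$ different from $i$ and $j$. Write $w^{t'}=(z,z')$, $x=\pi(z)$ and $y=\pi(z')$. These points are homoclinic. They converge to $E_0$ in the past and to an orbit in $E_j$ in the future. By Proposition 5.3, we need only show that $f^nx$ and $f^ny$ lie in the same region of the $k$-th frame, for each $n$.

Suppose we find an interval $I$ on which $(z,z')$ agrees with a member of $\mathcal R$, and times $s\le n\le s'$ at which the iterates of both $K(z,I)$ and $K(z',I)$ miss $B_k$. These two continua have a point in common, so Remark 5.1 gives what we want. There are three cases.

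- If $n\le t$, take $s\le n$ very negative, $s'=t$ and $I=[s,t]$. The member of $\mathcal R$ is $w^t$. The ends of $I$ are marked of types $0$ and $i$.

- If $n\ge t'$, take $I=\{n\}$ and $s=s'=n$. The member of $\mathcal R$ is $e^{t'}$, and the pair at time $n$ is marked of type $j$.

- If $t<n<t'$, take $I=[n-m-2N,\ n+m+2N]\cap[t,t']$. Since $w$ is fine, it agrees on $I$ with some $e\in\mathcal R$. If $t\in I$, take $s=t$. Otherwise the times in $[n-m-N,\ n-N]$ are unmarked, so the image orbit of $e$ is outside $O$ at these times. At one of them, $s$, it is farther than $r$ from $B_k$. Since $[s-N,s+N]\subset I$, both continua miss $B_k$ at time $s$. Choose $s'$ symmetrically.

This proves the Claim.

By compactness there is $c>0$ such that every pair in $\Sigma\times\Sigma$ whose image orbits always stay within $3c$ of each other is fine. Suppose that $x\ne y$ are homoclinic and always within $c$. In Remark 5.2, shadow to within $c/2$. The $2^k$ orbits then stay within $2c$ of each other on $[0,kT]$.

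Let $\gamma<\min(c/2,\,d(x,y)/4)$ be positive, and choose $N'$ with $\operatorname{diam}K(z,[-N',N'])<\gamma$ for all $z$. For large $k$, two of the orbits have lifts which agree on $[-N',N']$ and on $[kT-N',kT+N']$. Outside $[-N',kT+N']$, replace both lifts by a common continuation leading into $\pi^{-1}(E_0)$ in each direction.

On $[0,kT]$ this changes each image orbit by less than $\gamma$. At all other times the new image orbits are within $\gamma$ of each other. So the new pair is fine, but its images are distinct. This contradicts the Claim. $\Box$

We can now state and prove the result announced in the introduction.

**Theorem 5.5 (Main Theorem).** *Let $f$ be a topologically stable homeomorphism of a closed connected surface. Then the restriction of $f$ to $\Omega(f)$ is expansive.*

*Proof:* The set $\Omega(f)$ is a finite disjoint union of compact classes. So it is enough to treat an infinite class $\Lambda$. Let $c$, the cover and $\mathcal R$ be as in Proposition 5.4. Choose $N$ with $\operatorname{diam}K(z,[-N,N])<c/2$ for all $z$.

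Suppose two members of $\mathcal R$ agree on a window of length $2N+1$. Splice the past of one to the future of the other along this window. Every window of length $2N+1$ of the new pair occurs in $\mathcal R$, so its two image orbits stay within $c$ of each other. They are also homoclinic. By Proposition 5.4, the new pair is in $\mathcal R$.

Repeating this, and using that $\mathcal R$ is closed, we see that a pair lies in $\mathcal R$ as soon as all its windows of length $2N+2$ occur in $\mathcal R$. By compactness, there is $c'>0$ such that this holds for every pair whose image orbits always stay within $c'$ of each other. Since $\pi$ is onto, $c'$ is an expansiveness constant for $f|_\Lambda$. $\Box$

**Corollary 5.6.** *A stable homeomorphism of $M$ is expansive and has shadowing on $\Omega(f)$. It has finitely many periodic points of each period, and its zeta function is rational.*

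*Proof:* Shadowing on $\Omega(f)$ follows from Proposition 1.7(i). The rest holds for any expansive factor of a subshift of finite type [F]. $\Box$

**Corollary 5.7.** *Suppose that $\Omega(f)$ has nonempty interior, as it does when $f$ is transitive or preserves area. Then $f$ is stable if and only if $M$ is the torus and $f$ is conjugate to a hyperbolic automorphism.*

*Proof:* Let $f$ be stable. Some class $\Lambda$ contains a ball. A sufficiently fine chain which starts or ends at the center of the ball is shadowed by an orbit of $\Lambda$. Hence $\Lambda$ is terminal and initial, and $\Lambda=M$ by Proposition 1.7(iii).

So $f$ is expansive and has shadowing on all of $M$. By Hiraide's theorem [Hi], such a surface homeomorphism is conjugate to a hyperbolic automorphism of the torus. The converse is Walters's theorem [W1]. $\Box$

## 6. Examples

**Example 1.** The north–south map of the sphere is stable [N]. Two nearby wandering points stay close for all time. So the conclusion of Theorem 5.5 cannot be extended from $\Omega(f)$ to $M$.

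**Example 2.** A hyperbolic automorphism of the torus descends, under $x\sim-x$, to a homeomorphism of the sphere. This map is transitive, has dense periodic points, is a factor of a subshift of finite type, and has shadowing (see [ACCV]).

In eigencoordinates at the origin, the points $(a,b)$ and $(a,-b)\sim(-a,b)$ are homoclinic. For small nonzero $a$ and $b$ they are distinct, and they stay close for all time. So the map is not expansive, and the four properties above would not have sufficed for Theorem 5.5. By Corollary 5.7, neither this map nor any other transitive homeomorphism of the sphere is stable.
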